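# Dynamic spending and portfolio decisions with a soft habit

Claude

*Autonomous unpublished manuscript*

*Keywords:* Habit formation; Procyclical risk taking; Fund sustainability

ABSTRACT

We solve the infinite-horizon spending and portfolio problem of an investor whose utility depends on the ratio of consumption to a habit built from past consumption. Utility need not be concave, smooth, or bounded below. A single integral condition is necessary and sufficient for a finite value, and under it we construct the unique optimal plan. We then characterize procyclical risk taking. The equity share rises with wealth, in every market and at every speed of habit adjustment, if and only if relative risk aversion is nonincreasing and never below two. For the spliced CRRA utility of Mork, Harang, Trønnes, and Bjerketvedt, the condition is that curvature above the norm be at least two. With an exogenous norm there is no such threshold. We also derive the limits of the policy functions and show that, when the wealth-habit ratio is ergodic, the fund's growth rate does not depend on the utility function.

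# 1. Introduction

This paper studies a long-term investor who measures spending against a norm and knows that today's spending raises tomorrow's norm. Spending below the norm is allowed but painful. Mork et al. (2023) represent such preferences by splicing two CRRA functions at a norm that grows exogenously. They represent the dual value function analytically, and they argue from intuition and a numerical solution that the equity share rises with wealth. They leave open the case of a *soft habit*, in which the norm is formed from past consumption.

We solve that case for all parameter values and for a much wider class of utility functions. Theorem 1 gives the exact condition for a finite value and the unique optimal plan. Theorem 2 identifies the utility functions for which risk taking is always procyclical: those whose relative risk aversion is nonincreasing and at least two. Theorem 3 describes the fund's development over time.

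Without habits, the problem goes back to Merton (1971), and Karatzas et al. (1986) solved it for general concave utility. Borell (2007) and Xia (2011) showed, for terminal wealth, that decreasing relative risk aversion makes the risky share increase with wealth. Theorem 2 is the counterpart of their result under habit formation, where decreasing relative risk aversion is no longer sufficient.

The ratio form of habits is due to Abel (1990). Unlike the difference form of Constantinides (1990), it requires no minimum wealth. Rogers (2013, Sec. 2.3) studies the CRRA case numerically. The closest rigorous results are those of Angoshtari, Bayraktar, and Young (2022) and Angoshtari, Yu, and Yuan (2024). The former treat CRRA utility with curvature above one and a hard floor on consumption. The latter treat S-shaped utility that is finite at zero, under a growth condition and with a nonnegative interest rate. Neither covers the spliced utility. Theorem 1 contains the second model and removes its growth condition. We take from these papers the dual differential equation and the auxiliary variables $\phi$ and $\psi$ used below, but our construction and verification are different. They also examine these variables at high wealth, and we do not claim the limiting equity share as new for the utilities they cover.

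Among related studies, Aleandri et al. (2025) establish existence and regularity for CRRA utility in a growth model with a noisy habit and no portfolio choice. Kamma and Pelsser (2025) obtain duality for a geometric habit over a finite horizon. Our proof uses the static budget constraint of Cox and Huang (1989) and treats the Lagrangian as a control problem of its own, as Kim and Wong (2026) do for a habit given by past peak consumption. We know of no earlier characterization of procyclical risk taking under ratio habits.

Section 2 presents the model and its solution. Section 3 analyzes the policy functions and behavior over time. Section 4 compares the results with those for an exogenous norm, and Section 5 concludes. The longer proofs are in the appendices.

# 2. The Model

## 2.1. Utility function

Let $q=c/x$ be the ratio of consumption to the habit. The spliced utility of Mork et al. is

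$$U(q)=\frac{q^{1-\gamma_j}-1}{1-\gamma_j},\qquad j=1\text{ for }q<1,\quad j=2\text{ for }q\ge1,\tag{1}$$

where $\gamma_1>\gamma_2>0$ and the formula means $\ln q$ if $\gamma_j=1$. In general we assume only the following.

**(U)** The function $U:[0,\infty)\to[-\infty,\infty)$ is nondecreasing, right-continuous, and finite on $(0,\infty)$. It does not attain its supremum, and $U(q)/q\to0$ as $q\to\infty$.

Define

$$\Phi(y)=\max_{q\ge0}\{U(q)-qy\},\qquad y>0.\tag{2}$$

Let $I(y)$ be the largest maximizer, and put $i(\lambda)=I(e^{-\lambda})$. The function $\Phi$ is convex and nonincreasing. Outside a countable set, the maximizer is unique and $\Phi'=-I$. By (U), $i$ is nondecreasing, with $i(-\infty)=0$ and $i(\infty)=\infty$.

We say that $U$ has *decreasing relative risk aversion* (DRRA) if $\ln i$ is finite and convex. Equivalently, $U$ is continuously differentiable and strictly concave, $U'(0+)=\infty$, and $\gamma(q)=-qU''(q)/U'(q)$, defined with the right derivative of $U'$, is nonincreasing. The right derivative of $\ln i$ is then the risk tolerance $\tau(\lambda)=1/\gamma(i(\lambda))$. We write $\tau_1=\tau(-\infty)$ and $\tau_2=\tau(\infty)$. The utility (1) has DRRA, with $\tau_j=1/\gamma_j$.

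## 2.2. Dynamic setup

The riskless rate is $r\in\mathbb R$, and equity has premium $\pi>0$ and volatility $\sigma>0$. If the amount $\Pi$ is held in equity, wealth and habit evolve as

$$dW_t=(rW_t+\pi\Pi_t-c_t)\,dt+\sigma\Pi_t\,dB_t,\qquad dx_t=gx_t\,dt+\kappa(c_t-x_t)\,dt,\tag{3}$$

from $W_0=w>0$ and $x_0=x>0$. Here $B$ is a Brownian motion, $g\in\mathbb R$ is a trend, and $\kappa$ is the speed of habit adjustment. The exogenous norm is the case $\kappa=0$. Except in Section 4.1, we assume $\kappa>0$.

A progressively measurable plan $(c,\Pi)$ is admissible if $c\ge0$, $c+\Pi^2$ is locally integrable in time, and $W\ge0$. The equity share is $\omega=\Pi/W$. For a discount rate $\rho>0$, the value $V(w,x)$ is the supremum over admissible plans of

$$P(q)=\mathbb E\int_0^\infty e^{-\rho t}U(q_t)\,dt.\tag{4}$$

Appendix A shows that the positive part of the integrand always has finite expected integral. Put

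$$\theta=\pi/\sigma,\qquad m=\theta^2/2,\qquad a=r-g+\kappa,\qquad b=a+m-\rho,$$

$$\eta(T)=\rho T+(1-T)(a+mT)=m(T-T_-)(T_+-T).\tag{5}$$

Thus $\eta(T)$ is Merton's consumption-wealth ratio for risk tolerance $T$ and riskless rate $a$. Since $\eta(1)=\rho$, the roots satisfy $T_-<1<T_+$. The condition for a finite value turns out to be

$$\int_{-\infty}^0e^{-T_-\lambda}\,i(\lambda)\,d\lambda<\infty.\tag{6}$$

If $a>0$, then $T_-<0$ and (6) holds for every $U$. For the utility (1), it reads $1/\gamma_1>T_-$.

## 2.3. Solution through the dual value function

**Theorem 1.** *Let $U$ satisfy (U). If (6) fails, every admissible plan has payoff $-\infty$. If (6) holds, the following are true.*

*(a) $V(w,x)=v(w/x)$, where $v$ is finite and twice continuously differentiable, $v''<0$, $v'(0+)=\infty$, and $v'(\infty)=0$.*

*(b) Let $Z(\ell)$ be the wealth-habit ratio at which $v'=e^{-\ell}$, and define*

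$$T=\frac{Z'}{Z},\quad n=\kappa Z,\quad N=1+n,\quad \psi=\frac{nT}{N},\quad Q=i(\ell-\ln N),\quad k=\frac QZ.\tag{7}$$

*The optimal plan exists and is unique. It satisfies $W_t=x_tZ(\ell_t)$ and*

$$c_t=x_tQ(\ell_t),\qquad \omega_t=\frac{\pi}{\sigma^2}T(\ell_t),\qquad d\ell_t=\big(b-\kappa Q(\ell_t)\big)dt+\theta\,dB_t.\tag{8}$$

*(c) $Z'$ is locally Lipschitz. With $f=QN(1-\psi)$,*

$$mZ''-(2m-b)Z'-aZ=-f\quad\text{a.e.},\tag{9}$$

$$m\,(T_+-T(\ell))\,Z(\ell)=\int_{-\infty}^\ell e^{T_-(\ell-s)}f(s)\,ds.\tag{10}$$

*(d) $0<\psi<1$ and $0<T\le T_+$. The function $Q$ is nondecreasing from $0$ to $\infty$. As $\ell\to\infty$, both $\psi$ and $T$ tend to $1$.*

The proof is in Appendix A. The variable $\ell$ increases with wealth, $k$ is the consumption-wealth ratio, and $T$ is the equity share relative to the growth-optimal share $\pi/\sigma^2$.

Writing $\varepsilon=1-\psi$, we obtain from (9) the two equations

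$$mT'=\eta(T)-f/Z=\eta(T)-k-\kappa Q(1-T),\tag{11}$$

$$m\varepsilon'=(\kappa Q+\rho-a-m\psi)\,\varepsilon-(\rho-a/N).\tag{12}$$

Under DRRA we also have, almost everywhere,

$$(\ln Q)'=\tau(1-\psi),\qquad (\ln k)'=\tau(1-\psi)-T.\tag{13}$$

Along the solution, $\tau$ is always evaluated at $\ell-\ln N$, which is increasing in $\ell$.

# 3. Properties of the Solution

## 3.1. Policy functions

We begin with the limits in the wealth-habit ratio $z=w/x$.

**Proposition 1.** *Let $U$ have DRRA and satisfy (6).*

*(a) If $\tau_1>T_-$, then $T\to T_0:=\min(\tau_1,T_+)$ and $k\to\eta(T_0)$ as $z\to0$.*

*(b) If $\tau_2<\infty$, then, as $z\to\infty$,*

$$\frac cx\sim\frac{\rho\tau_2}{\kappa}\ln z,\qquad 1-T\sim\frac1{\tau_2\ln z}.$$

*Proof.* (a) As $\ell\to-\infty$, we have $N\to1$ and $\psi\to0$, so $f/i\to1$ and $Q/f\to1$. For $u>0$, the ratio $i(\ell-u)/i(\ell)$ is at most $e^{-\tau_1u}$ and converges to that value. By dominated convergence, (10) gives $T<T_+$ and

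$$f/Z=m(T_+-T)(\tau_1-T_-+o(1)).$$

Substitution into (11) yields $(\ln(T_+-T))'=\tau_1-T+o(1)$. Fix $\delta>0$ and let $\ell$ decrease to $-\infty$. Eventually, $\ln(T_+-T)$ rises at a rate of at least $\delta/2$ whenever $T\ge\tau_1+\delta$, and falls at such a rate whenever $T\le\tau_1-\delta$. Hence $T\to T_0$. The display then gives the limit of $k$.

(b) Put $\Lambda=\kappa Q\varepsilon$. Since $\varepsilon\to0$ and $N\to\infty$, equations (12) and (13) give

$$m\varepsilon'=\Lambda-\rho+o(1),\qquad m\Lambda'=\kappa Q\,(\Lambda-\rho+o(1)).$$

If $\Lambda\le\rho-\delta$ at a sufficiently large $\ell$, then $\Lambda$ later becomes negative. If $\Lambda\ge\rho+\delta$ there, it stays so, and $\varepsilon$ later exceeds one. Both are impossible, so $\Lambda\to\rho$. Thus $Q'=\tau\Lambda/\kappa\to\rho\tau_2/\kappa$. Finally, $\psi\to1$ implies $\ln Z\sim\ell$, and $1-T=\varepsilon-\psi/n$. ∎

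We now turn to the shape of the equity share between these limits.

**Theorem 2.** *For $U$ satisfying (U), the following are equivalent.*

*(i) The optimal equity share is nondecreasing in wealth for all parameter values with $\kappa>0$ that satisfy (6).*

*(ii) It is strictly increasing in wealth for all such parameter values.*

*(iii) $U$ has DRRA, and $\gamma(q)\ge2$ for all $q>0$.*

Clearly (ii) implies (i). Appendix B shows that (i) implies (iii). That (iii) implies (ii) is a special case of the next lemma.

**Lemma 1.** *Let $U$ have DRRA and satisfy (6). If $4\tau\le2+n$ along the solution, then $T'>0$ everywhere.*

*Proof.* Differentiating (11) and using (13), we find

$$mT''=(\eta'(T)+\kappa Q)\,T'+kF(T,n,\tau),\qquad F=T-\tau\frac{(1+n-nT)^2}{1+n}.$$

Because $\psi<1$, $T$ lies in $(0,1+1/n)$. On this interval $\partial_TF\ge1$, and $F$ has a unique zero $\hat T(n,\tau)$. This zero increases with $\tau$ and tends to $\tau$ as $n\to0$. Moreover,

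$$\partial_nF=-\tau\,\frac{1+n-nT}{(1+n)^2}\,\big[1+n-(2+n)T\big],$$

$$F\Big(\frac{1+n}{2+n},n,\tau\Big)=\frac{1+n}{2+n}\Big(1-\frac{4\tau}{2+n}\Big).$$

It follows that

$$\partial_n\hat T\text{ has the sign of }2+n-4\tau,\qquad\text{and}\qquad \hat T<1\text{ if }4\tau\le2+n.\tag{14}$$

Write $\hat T(\ell)$ for the zero along the solution. Under the hypothesis, it is strictly increasing, with values in $(\tau_1,1)$.

With an integrating factor $M>0$, the equation for $T$ becomes $(MT')'=A\,(T-\hat T)$, where $A$ is positive and locally bounded. For any $\ell_1$, therefore,

$$MT'(\ell)=\Big\{MT'(\ell_1)+\int_{\ell_1}^\ell A(s)\big(T(\ell_1)-\hat T(s)\big)ds\Big\}+\int_{\ell_1}^\ell A(s)\int_{\ell_1}^sT'(u)\,du\,ds.\tag{15}$$

On either side of $\ell_1$, this is a Volterra equation for $T'$ with a nonnegative kernel. By successive substitution, if the term in braces has a strict sign throughout one side, then $T'$ has that sign throughout that side.

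Suppose that $T'(\ell_1)\le0$. If $T(\ell_1)\le\hat T(\ell_1)$, then (15) gives $T'<0$ on $(\ell_1,\infty)$. Since $T(\ell_1)<1$, this contradicts $T\to1$.

If instead $T(\ell_1)>\hat T(\ell_1)$, then (15) gives $T'<0$ on $(-\infty,\ell_1)$. On that interval $T\ge T(\ell_1)>\tau_1$, so (13) implies $k\to\infty$ as $\ell\to-\infty$. By (11), $T'\to-\infty$, which contradicts the boundedness of $T$. ∎

The threshold has a simple interpretation. Under CRRA utility and at low wealth, the utility flow lost through the habit's response is of order $z^{2-\gamma}$. If $\gamma<2$, this loss vanishes as $z\to0$. Appendix B shows that a vanishing loss is incompatible with a rising equity share.

For the spliced utility, the threshold is sharp in each market separately.

**Corollary 1.** *Let $U$ be given by (1). Fix $r,g,\rho,\pi,\sigma$ such that (6) holds at $\kappa=0$, as it does whenever $r\ge g$.*

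*(a) If $\gamma_2\ge2$, then for every $\kappa>0$ the equity share rises strictly from $\pi/(\gamma_1\sigma^2)$ to $\pi/\sigma^2$. The consumption-wealth ratio falls while $c<x$. It then rises over a bounded, possibly empty, range of wealth, after which it falls to zero.*

*(b) If $\gamma_2<2$, then for all sufficiently small $\kappa>0$ the equity share falls over some range of wealth.*

*(c) If $\gamma_1\ge2$, the equity share is strictly increasing for all sufficiently large $\kappa$, whatever the value of $\gamma_2$.*

*Proof.* The root $T_-$ decreases with $\kappa$, so (6) holds for all $\kappa>0$.

(a) The claim about the equity share follows from Theorem 1, Lemma 1, and Proposition 1. Below the habit, $(\ln k)'<\tau_1-T<0$. Above it, $(\ln k)'=\tau_2(1-\psi)-T$ decreases strictly to $-1$, because $T$ and $\psi$ both increase to one.

(b) This is Lemma 3 in Appendix B.

(c) Let $Q(\ell^*)=1$ and $a>0$. On $[\ell^*,\ell^*+1]$, we have $\kappa Q-a\ge g-r$ and $N\le eN(\ell^*)$. Integrating (12) over this interval and using $0<\varepsilon<1$ gives

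$$N(\ell^*)\ge\frac{a}{e\,(2m+\rho+|r-g|)}.$$

For large $\kappa$, therefore, $4\tau_2\le2+n$ above the habit. Below it, $4\tau_1\le2$. Lemma 1 applies. ∎

For CRRA utility, the shape can be determined for every parameter set.

**Corollary 2.** *Let $U$ be CRRA with curvature $\gamma$, and let (6) hold. If $\gamma\ge2$, the equity share is strictly increasing in wealth. If $\gamma<2$, it first decreases strictly and then increases strictly.*

*Proof.* The first case is Lemma 1, so let $\tau=1/\gamma>1/2$. If $T$ were nondecreasing, we would have $T\le1$ and, by Proposition 1, $T(-\infty)=\tau$. Lemma 2 in Appendix B rules this out. Hence $T'<0$ somewhere. By Proposition 1(b), $T'>0$ somewhere further to the right.

It remains to show that $T''>0$ at every critical point $\ell_1$, since there can then be only one. Suppose otherwise, so that $T(\ell_1)\le\hat T(\ell_1)$. If $n(\ell_1)\ge4\tau-2$, then (14) and (15) give $T(\ell_1)<1$ and $T'<0$ on $(\ell_1,\infty)$, contradicting $T\to1$. If $n(\ell_1)<4\tau-2$, then $\hat T$ decreases strictly from $\tau$ on $(-\infty,\ell_1]$, and (15) gives $T'>0$ to the left of $\ell_1$. Thus $T(-\infty)<T(\ell_1)\le\min(\tau,T_+)$, contradicting Proposition 1. ∎

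## 3.2. Behavior over time

**Theorem 3.** *Let (U) and (6) hold. If $b>0$, the optimal wealth-habit ratio is ergodic, and almost surely*

$$\frac1t\int_0^t\frac{c_s}{x_s}\,ds\to\frac b\kappa,\qquad \lim_{t\to\infty}\frac{\ln W_t}{t}=\lim_{t\to\infty}\frac{\ln x_t}{t}=r+\frac{\theta^2}{2}-\rho.$$

*If $b<0$, then $W_t/x_t\to0$ and $c_t/x_t\to0$ almost surely.*

*Proof.* If $b>0$, the drift of $\ell_t$ in (8) decreases from $b$ to $-\infty$. The diffusion is therefore recurrent, with the integrable invariant density

$$p(\ell)\propto\exp\Big(\frac1m\int_0^\ell(b-\kappa Q)\Big).$$

Since $\int(b-\kappa Q)p=m\int p'=0$, the mean of $Q$ under $p$ is $b/\kappa$. Time averages of $p$-integrable functions converge almost surely to their means (Rogers and Williams, 2000, Sec. V.53), which gives the first limit.

Now (8) gives $\ell_t/t\to0$, and hence $t^{-1}\ln Z(\ell_t)\to0$ because $0<T\le T_+$. By (3), $t^{-1}\ln x_t\to g-\kappa+b=r+m-\rho$.

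If $b<0$, then $\ell_t\le\ell_0+bt+\theta B_t\to-\infty$. ∎

# 4. Discussion

## 4.1. Comparison with an exogenous norm

For $\kappa=0$, the classical method applies. Take the utility (1), with $\eta(\tau_1)>0$ and $\eta(\tau_2)>0$. In the notation of Appendix A, the plan $q_t=i(\ell_t)$ maximizes $U(q)-qY_t$ pointwise, so it is optimal for its cost $Z=e^\ell R(e^{-\cdot}i)$. Evaluating the integral gives

$$Z(\ell)=\begin{cases}\dfrac{e^{\tau_1\ell}}{\eta(\tau_1)}+\dfrac{(\tau_2-\tau_1)\,e^{T_+\ell}}{m(T_+-T_-)(T_+-\tau_1)(T_+-\tau_2)},&\ell\le0,\\[3ex]\dfrac{e^{\tau_2\ell}}{\eta(\tau_2)}+\dfrac{(\tau_2-\tau_1)\,e^{T_-\ell}}{m(T_+-T_-)(\tau_1-T_-)(\tau_2-T_-)},&\ell\ge0.\end{cases}$$

Each branch is a positive combination of two distinct exponentials, and $Z$ is continuously differentiable. Hence $T=(\ln Z)'$ rises strictly from $\tau_1$ to $\tau_2$ for any $\gamma_1>\gamma_2$. This confirms the monotonicity asserted by Mork et al., and it shows that the threshold of two comes entirely from the habit.

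The consumption-wealth ratio tends to $\eta(\tau_1)$ and $\eta(\tau_2)$ at the two ends. These lie $(1-1/\gamma_j)g$ below the Merton ratios $\eta_j$ used as benchmarks in the arXiv version of that paper. In its calibration, the limits are 1.67 and 3.2 percent, while the benchmarks are 3.25 and 4.15 percent.

## 4.2. Implications for endowment and sovereign wealth funds

Mork et al. set $\gamma_1=6$ and $\gamma_2=2$, which is exactly at the threshold. Their recommendation of procyclical risk taking therefore holds at every speed of habit adjustment. For any smaller $\gamma_2$, it fails over some range of wealth if the habit adjusts slowly enough.

Two other conclusions change for every $\kappa>0$. First, the limiting equity share is 150 percent rather than 75 percent, although it is approached only at a logarithmic rate. Second, spending as a share of wealth rises with wealth over at most a bounded range. For a sufficiently rich fund, spending should respond less than proportionally to financial losses.

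In the same calibration, $b=\kappa+0.002>0$. By Theorem 3, the fund grows in the long run at 2.1 percent a year, as it would for a logarithmic investor without a habit. This rate is the same for every $\kappa>0$ and every utility function satisfying (U).

# 5. Summary and Conclusions

The soft-habit problem has a unique solution exactly when condition (6) holds. Risk taking is procyclical for all parameter values exactly when relative risk aversion is nonincreasing and at least two. Under CRRA utility with lower curvature, the equity share is U-shaped in wealth.

Some questions remain. For the spliced utility with $\gamma_2<2$, we have not determined the exact set of speeds $\kappa$ at which the equity share is monotone. Our results also do not cover hard floors on consumption, limits on leverage, or unhedgeable shocks to the habit.

# Appendix A: Proof of Theorem 1

Put $\mathcal Lh=mh''+bh'-\rho h$, $\alpha=T_+-1$, $\beta=1-T_-$, and $\beta_0=\min(\beta,1)$. Since $\mathcal Le^{(T-1)\ell}=-\eta(T)e^{(T-1)\ell}$ for constant $T$, the kernel of $\mathcal L$ is spanned by $e^{\alpha\ell}$ and $e^{-\beta\ell}$. The resolvent of Brownian motion with drift is

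$$Rh(\ell)=\mathbb E\int_0^\infty e^{-\rho t}h(\ell+bt+\theta B_t)\,dt=\frac{\int_{-\infty}^\ell e^{-\beta(\ell-s)}h(s)\,ds+\int_\ell^\infty e^{\alpha(\ell-s)}h(s)\,ds}{m(\alpha+\beta)}.$$

It satisfies $\mathcal LRh=-h$ when the integrals converge. The letter $C$ denotes finite constants.

**Step 1: A priori bounds.** Let $q\ge0$ be progressively measurable and locally integrable, and let $\ell\in\mathbb R$. Define

$$\ell_t=\ell+bt+\theta B_t-\kappa\int_0^tq_s\,ds,\qquad Y_t=e^{-\ell_t}.$$

With the state-price density $\xi_t=e^{-(r+m)t-\theta B_t}$, equation (3) gives $e^{-\rho t}Y_t=e^{-\ell}\xi_tx_t/x$. The cost of $q$, in units of the initial habit, is

$$K(q)=\frac1x\,\mathbb E\int_0^\infty\xi_tc_t\,dt=e^\ell\,\mathbb E\int_0^\infty e^{-\rho t}q_tY_t\,dt.$$

Neither $K$ nor $P$ depends on $\ell$. For an admissible plan, $\xi_tW_t+\int_0^t\xi_sc_s\,ds$ is a nonnegative local martingale, so $K(q)\le w/x$.

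Let $\chi(\ell)=\ln(1+e^\ell)$, and note that $\mathcal L\chi\le m+|b|$. For every bounded stopping time $S$, Itô's formula gives

$$\mathbb E\,e^{-\rho S}\chi(\ell_S)+\kappa\,\mathbb E\int_0^S\frac{e^{-\rho t}q_t}{1+Y_t}\,dt\le\chi(\ell)+\frac{m+|b|}{\rho}.\tag{A1}$$

Because $1\le(1+Y)^{-1}+Y$ and $U(q)^+\le C+q/2$, it follows that

$$\mathbb E\int_0^Se^{-\rho t}U(q_t)^+dt\le C+\frac12\,\mathbb E\int_0^Se^{-\rho t}q_tY_t\,dt.\tag{A2}$$

It also follows that $K(q)<\infty$ implies $\mathbb E\int_0^\infty e^{-\rho t}q_t(1+Y_t)\,dt<\infty$.

The drift of $e^{-\rho t}Y_t^{\beta_0}$ is $e^{-\rho t}Y_t^{\beta_0}\big(\kappa\beta_0q_t-\eta(1-\beta_0)\big)$. Since $\eta(1-\beta_0)\ge0$, it is at most $\kappa e^{-\rho t}q_t(1+Y_t)$. Localization and Fatou's lemma give

$$K(q)<\infty\quad\Longrightarrow\quad\sup_S\mathbb E\,e^{-\rho S}Y_S^{\beta_0}<\infty.\tag{A3}$$

**Step 2: Necessity of (6).** Take $\ell=0$ and put $Y^0_t=e^{-bt-\theta B_t}\le Y_t$. By (2),

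$$U(q_t)\le\Phi(\max(Y_t^0,1))+q_t(1+Y_t).$$

For an admissible plan, the last term has finite expected discounted integral. The first term contributes $Rh(0)$, where $h(s)=\Phi(e^{-\min(s,0)})$. Since $h'=e^{-s}i(s)$ for $s<0$, Tonelli's theorem shows that $Rh(0)=-\infty$ if (6) fails. From now on, assume (6).

**Step 3: The dual equation.** We construct $J\in C^2(\mathbb R)$ with $J'\ge0$ such that

$$\mathcal LJ+\Phi(e^{-\ell}+\kappa J')=0\tag{A4}$$

and, for every $\delta>0$,

$$-C_\delta-\delta e^{-\beta_0\ell}\le J(\ell)\le C_\delta+\delta\chi(\ell).\tag{A5}$$

For a lower solution, put $h(\ell)=\Phi(2e^{-\min(\ell,\ell_0)})$ and $\underline J=Rh$. By (6), $\underline J$ is finite. It is also nondecreasing and bounded above. For $\ell\le\ell_0$, the identity $\underline J'=Rh'$ gives

$$e^\ell\underline J'(\ell)\le\frac2{m(\alpha+\beta)}\Big[\int_{-\infty}^\ell e^{T_-(\ell-s)}i(s)\,ds+\int_\ell^{\ell_0}e^{T_+(\ell-s)}i(s)\,ds\Big].\tag{A6}$$

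The second integral is at most $i(\ell_0)/T_+$. The first tends to zero as $\ell\to-\infty$, by (6) if $T_-\ge0$ and by $i(-\infty)=0$ if $T_-<0$. We may thus choose $\ell_0$ so that $\kappa\underline J'\le e^{-\ell}$ for $\ell\le\ell_0$.

For $\ell\ge\ell_0$, we have $\underline J'(\ell)=\underline J'(\ell_0)e^{-\beta(\ell-\ell_0)}$. Hence $e^{-\ell}+\kappa\underline J'\le2e^{-\min(\ell,\ell_0)}$ everywhere, and the left side of (A4) is nonnegative at $\underline J$. Dominated convergence in (A6), using (6) when $\beta<1$, also gives $e^{\beta_0\ell}\underline J'\to0$ as $\ell\to-\infty$. So $\underline J$ satisfies the lower bound in (A5).

For upper solutions, put $\bar J_\delta=C_\delta+\delta\chi$. Since $e^{-\ell}+\kappa\delta\chi'\ge\min(1,\kappa\delta/2)$, the left side of (A4) is nonpositive at $\bar J_\delta$ if $C_\delta$ is large. We also take $C_\delta\ge\sup\underline J$.

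Now replace $J'$ by $(J')^+$ inside $\Phi$. On bounded intervals, the resulting equation is continuous and has at most linear growth in $J'$. For such an equation, a Dirichlet problem has a solution between any ordered pair of lower and upper solutions that bracket its boundary data (De Coster and Habets, 2006, Ch. II). Let $J_j$ be such a solution on $[-j,j]$, equal to $\underline J$ at the ends.

Because $\rho>0$, the difference $J_j-\bar J_\delta$ has no positive interior maximum. Thus $\underline J\le J_j\le\bar J_\delta$ for all $\delta$. The local bound $|J_j''|\le C(1+|J_j'|)$ then yields a subsequence that converges in $C^2_{\rm loc}$ to a solution $J$ with the same bounds.

Suppose that $p=-J'$ is positive at some $\ell_1$. Wherever $p>0$, differentiation of the equation gives $\mathcal Lp=e^{-\ell}i\ge0$ almost everywhere, so $e^{b\ell/m}p'$ is strictly increasing there. If $p'(\ell_1)\ge0$, then $p\ge p(\ell_1)$ on $[\ell_1,\infty)$, contradicting $J\ge\underline J$. If $p'(\ell_1)<0$, then $p\ge p(\ell_1)$ on $(-\infty,\ell_1]$, contradicting $J\le\bar J_\delta$. Hence $J'\ge0$, and (A4) holds.

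**Step 4: $J$ is the value of the Lagrangian problem.** Put $\phi=e^{-\ell}+\kappa J'$ and $Q=I(\phi)\le i$. For a process $q$, let

$$\Delta_t=\Phi(\phi(\ell_t))-U(q_t)+q_t\phi(\ell_t)\ge0.$$

Let $S_j$ be the minimum of $j$ and the exit time of $\ell_t$ from $[-j,j]$. Itô's formula and (A4) give

$$\mathbb E\int_0^{S_j}e^{-\rho t}\big(U(q_t)-q_tY_t+\Delta_t\big)dt=J(\ell)-\mathbb E\,e^{-\rho S_j}J(\ell_{S_j}).\tag{A7}$$

Suppose that $K(q)<\infty$ and $P(q)>-\infty$. By (A1), (A3), and (A5), the last term is bounded in absolute value by $C_\delta\mathbb Ee^{-\rho S_j}+C\delta$. It therefore tends to zero, and

$$P(q)-e^{-\ell}K(q)+\mathbb E\int_0^\infty e^{-\rho t}\Delta_t\,dt=J(\ell).\tag{A8}$$

An equation with additive Brownian noise and bounded Borel drift has a pathwise unique strong solution (Zvonkin, 1974). By localization, so does the equation for $\ell_t$ in (8). It cannot explode, because $\ell_t\le\ell+bt+\theta B_t$ and $Q$ is bounded on each half-line $(-\infty,L]$.

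For the feedback plan $q^\ell_t=Q(\ell_t)$, we have $\Delta=0$. By (A1) and the upper bound in (A5), the right side of (A7) is bounded below. Combining this with (A2) bounds

$$\mathbb E\int_0^{S_j}e^{-\rho t}\big(U(q^\ell_t)^-+\tfrac12q^\ell_tY_t\big)dt$$

uniformly in $j$. Thus (A8) applies to $q^\ell$ as well.

We conclude that $J(-\ln y)=\max_q\{P(q)-yK(q)\}$, which is a convex function of $y$. Since it is differentiable, its slope at $y=e^{-\ell}$ is $-K(q^\ell)$. Therefore

$$Z(\ell):=e^\ell J'(\ell)=K(q^\ell)$$

is nondecreasing. The lower bound in (A5) gives $Z(-\infty)=0$.

**Step 5: $Z'>0$.** Put $N=1+\kappa Z$ and $\psi=\kappa Z'/N$. Then $\phi=e^{-\ell}N$ and $\phi'=-\phi(1-\psi)$. Since $\Phi$ is locally Lipschitz, (A4) shows that $Z'$ is too, and differentiation of (A4) gives (9). For $D=Z'\ge0$, this reads

$$mD'=(2m-b+\kappa Q)D+H,\qquad H=aZ-QN.$$

Suppose that $D(\ell_1)=0$. Near $\ell_1$, $\phi$ is strictly decreasing, so $QN$ is nondecreasing and $H(\ell_1+)\le H(\ell_1-)$. The one-sided derivatives of $D$ at its minimum $\ell_1$ are $H(\ell_1\pm)/m$, so also $H(\ell_1-)\le0\le H(\ell_1+)$. Both limits therefore vanish.

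Consequently, $H(\ell)\le|a|\int_{\ell_1}^\ell D$ just to the right of $\ell_1$, and $H(\ell)\ge-|a|\int_\ell^{\ell_1}D$ just to the left. Gronwall's inequality gives $D=0$ near $\ell_1$. The zero set of $D$ is thus open and closed. If it were nonempty, then $Z\equiv0$, and (9) would force $i=0$ almost everywhere, which is false. Hence $Z'>0$ and $Z>0$.

**Step 6: $\psi<1$ and $\psi\to1$.** Equation (12), which follows from (9), is linear in $\varepsilon=1-\psi$ with locally bounded coefficient. The term $\rho-a/N$ is positive if $a\le0$ and strictly increasing if $a>0$. For any $\ell_1$, it is therefore positive on $(\ell_1,\infty)$ or negative on $(-\infty,\ell_1)$.

Suppose that $\varepsilon(\ell_1)\le0$. In the first case, an integrating factor shows that $\varepsilon<0$ on $(\ell_1,\infty)$. Then $\phi$ increases there and $\liminf_{\ell\to\infty}J'>0$, contradicting (A5). In the second case, $\varepsilon<0$ on $(-\infty,\ell_1)$. Then $(\ln N)'>1$ there, contradicting $N\ge1$.

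Hence $0<\psi<1$, and $\phi$ is strictly decreasing. Its limit is zero, again by (A5). So $Q$ is nondecreasing from $0$ to $\infty$.

Fix $\delta>0$. Since $Q\to\infty$, (12) shows that $\varepsilon\ge\delta$ implies $\varepsilon'\ge1$ for all large $\ell$. As $\varepsilon<1$, we must have $\varepsilon<\delta$ eventually. Thus $\psi=(\ln N)'\to1$, which gives $Z\to\infty$ and $T\to1$.

**Step 7: The original problem.** Given $(w,x)$, choose $\ell$ with $Z(\ell)=w/x$, and let $\ell_t$ solve the equation in (8). Itô's formula applies to $Z$ because $Z'$ is locally Lipschitz. Together with (9), it gives

$$dZ(\ell_t)=(2mZ'+aZ-QN)\,dt+\theta Z'\,dB_t.$$

Hence $W_t=x_tZ(\ell_t)>0$ satisfies (3) with the policies in (8). By (A8), every admissible plan has

$$P(q)\le J(\ell)+e^{-\ell}Z(\ell),$$

and this plan attains the bound. The right side is thus $v(Z(\ell))$. Differentiation gives $v'=e^{-\ell}$ and $v''=-e^{-\ell}/Z'$.

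Any optimal plan has $\Delta=0$ and $K(q)=w/x$. By the occupation times formula, $\ell_t$ spends no time in the countable set where the maximizer in (2) at $\phi(\ell)$ is not unique. So $q_t=Q(\ell_t)$ almost everywhere, and pathwise uniqueness determines $q$. The binding budget gives $\xi_tW_t=\mathbb E_t\int_t^\infty\xi_sc_s\,ds$, which determines $W$ and $\Pi$.

**Step 8: Identity (10).** Put $\Gamma=e^{-T_-\ell}(T_+Z-Z')$. By (9), $m\Gamma'=e^{-T_-\ell}f\ge0$, so $\Gamma(-\infty)$ exists in $[-\infty,\infty)$.

If this limit were negative, integration of $(e^{-T_+\ell}Z)'=-e^{-(T_+-T_-)\ell}\Gamma$ would make $Z$ negative for very negative $\ell$. If it were positive, $e^{\beta\ell}J'=e^{-T_-\ell}Z\ge\Gamma/T_+$ would be bounded away from zero, contradicting (A5). Hence $\Gamma(-\infty)=0$. This gives (10) and $T\le T_+$. ∎

# Appendix B: Necessity in Theorem 2

For constant $\tau$, equations (11) and (13) form the autonomous system

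$$n'=Tn,\qquad (\ln k)'=\tau(1-\psi)-T,\qquad mT'=\eta(T)-k\big(1+n(1-T)\big),\tag{B1}$$

where $\psi=nT/(1+n)$.

**Lemma 2.** *If $\tau>\max(1/2,T_-)$, then (B1) has no solution on $\mathbb R$ with $n,k>0$ and $T$ nondecreasing, $T(-\infty)=\tau$, and $T\le1$.*

*Proof.* Suppose there is one. Then $\tau\le1$ and $\eta(\tau)>0$. Put $\phi=e^{-\ell}(1+n)$, which is decreasing because $\psi<1$. By (B1), $kn\phi^\tau$ is constant, and we translate $\ell$ to make it one.

Let $n_0=e^{\tau\ell}/\eta(\tau)$. The ratio

$$n/n_0=\eta(\tau)(1+n)^{-\tau}/k$$

is nondecreasing because $T\ge\tau$. Since $n(-\infty)=0$, the limit $k(-\infty)$ exists in $(0,\infty]$. It equals $\eta(\tau)$, since otherwise (B1) would make $T$ unbounded. Thus $n\ge n_0$, and $n\sim n_0$ at $-\infty$.

Define

$$d=e^{-\ell}(n-n_0)\ge0,\qquad h(\ell)=\int_{e^{-\ell}}^{\phi(\ell)}y^{-\tau}dy>0.$$

The system gives $\mathcal L(e^{-\ell}n)=\phi^{-\tau}\phi'$, while $\mathcal L(e^{-\ell}n_0)=-e^{(\tau-1)\ell}$. Hence $\mathcal Ld=h'$.

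As $\ell\to-\infty$, we have $h\le e^{(\tau-1)\ell}n=O(e^{(2\tau-1)\ell})$, which tends to zero because $\tau>1/2$. As $\ell\to\infty$, we have $h=O(\ell)$, because $\phi$ decreases and $\tau\le1$. Therefore $Rh>0$, $Rh(-\infty)=0$, and $(Rh)'=O(1+\ell^+)$.

The function $d$ is bounded at $+\infty$ because $T\le1$. It is $o(e^{-\beta\ell})$ at $-\infty$ because $\tau>T_-$. So $d+(Rh)'$ lies in the kernel of $\mathcal L$ and is $o(e^{\alpha\ell})$ at $+\infty$ and $o(e^{-\beta\ell})$ at $-\infty$. It must vanish. Then $Rh$ is nonincreasing, which contradicts $Rh>0=Rh(-\infty)$. ∎

**Lemma 3.** *Let $U$ have DRRA with $\tau_2\in(1/2,\infty]$. Fix $r,g,\rho,\pi,\sigma$ such that $\tau_1>T_-$ at $\kappa=0$. Then $T$ fails to be nondecreasing for all sufficiently small $\kappa>0$.*

*Proof.* Suppose that $T_j$ is nondecreasing along a sequence $\kappa_j\to0$. Theorem 1 and Proposition 1 give $\tau_1\le T_j\le1$. On $[\tau_1,1]$, the functions $\eta$ belonging to the $\kappa_j$ lie between positive constants $\eta_*$ and $\eta^*$. Translate each solution so that $n_j(0)=1$.

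Since $T_j'\ge0$, equation (11) gives $k_j\le\eta^*$. On $(-\infty,0]$, it also gives $mT_j'\ge\eta_*-2k_j$. Every interval of length $2m/\eta_*$ in this half-line thus contains a point at which $k_j\ge\eta_*/4$. Because $(\ln k_j)'\ge-1$, there is a constant $k_*>0$ with $k_j\ge k_*e^{-\ell^+}$ on $\mathbb R$.

We also have $e^{-|\ell|}\le n_j\le e^{|\ell|}$. It follows that $Q_j=k_jn_j/\kappa_j\to\infty$ locally uniformly, so $\tau\to\tau_2$ locally uniformly along the solutions. On $[-1,0]$, we have $\psi_j\le1/2$ and $k_*\le k_j\le\eta^*$, so (13) forces $\tau_2<\infty$.

By the Arzelà–Ascoli theorem, a subsequence of $(n_j,k_j,T_j)$ converges locally uniformly to a solution of (B1) with $\tau=\tau_2$ and $a=r-g$. In the limit, $T$ is nondecreasing with values in $[0,1]$, and $\ln k$ is bounded on $(-\infty,0]$. Either $T(-\infty)=0$ or $n(-\infty)=0$, and in both cases $\psi(-\infty)=0$. Thus $(\ln k)'\to\tau_2-T(-\infty)$, and this limit must be zero. This contradicts Lemma 2. ∎

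**Proof that (i) implies (iii).** Choose parameters with $\rho=a=1$ and $m=\kappa=1/j$. Condition (6) holds because $a>0$. By (i) and Theorem 1, $\ln Z_j$ is convex and $0<T_j\le1$. Hence

$$e^{-|\ell|}\le Z_j(\ell)/Z_j(0)\le e^{|\ell|},\qquad 0\le f_j\le i\cdot(1+Z_j/j).$$

For a smooth test function $\zeta$ with compact support, (9) gives

$$\int Z_j\zeta=\int f_j\zeta+\frac1j\int Z_j(\zeta''+\zeta').$$

Taking $\zeta\ge0$ and nonzero yields $Z_j(0)\le C+CZ_j(0)/j$, so $Z_j(0)$ is bounded. A subsequence therefore converges locally uniformly to a continuous function $Z_\infty$, which is either identically zero or positive and log-convex.

Along this subsequence, $N_j\to1$ and $\psi_j\to0$. Thus $f_j\to i$ at all continuity points of $i$, boundedly on compact sets. The identity above gives $Z_\infty=i$ almost everywhere, and hence everywhere because $i$ is monotone. Since $i\not\equiv0$, $\ln i$ is finite and convex. So $U$ has DRRA.

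Finally, choose any market with $r>g$, so that $T_-<0\le\tau_1$ at $\kappa=0$. Lemma 3 and (i) give $\tau_2\le1/2$, which means that $\gamma\ge2$ everywhere. ∎
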